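\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{theorem}{\noindent{\sc Theorem.}}{\medskip}
\newenvironment{lemma}{\noindent{\sc Lemma.}}{\medskip}
\newenvironment{prop}{\noindent{\sc Proposition.}}{\medskip}
\def\Hy{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\vol{{\rm vol}}
\def\f{\varphi}

\begin{document}
\title{On the Smallest Volumes of Arithmetic Quotients of $SO(1,n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each even dimension $n\ge4$ Belolipetsky found the smallest compact orientable arithmetic hyperbolic $n$-orbifold. We prove that it is covered by every other such orbifold up to an exponentially larger volume, with the optimal bound, and we determine the second smallest volume for all even $n\ge4$. For $n\ge8$ this is twice the minimum, and for large $n$ it is attained by at least $2^{cn^2}$ orbifolds. We also give a counterexample to the published characterization of the small compact arithmetic $4$-manifolds, and a corrected list of the candidates over $\Q[\sqrt5]$.
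\end{abstract}

\maketitle

\section{Introduction}

This article is about the bottom of the volume spectrum of compact orientable arithmetic hyperbolic orbifolds. For even $n\ge4$, Belolipetsky \cite{B1}, \cite{B2} proved that there is a unique smallest one, $O^n_{min}$, showed that it is defined over $\Q[\sqrt5]$ and computed its volume. Odd dimensions were studied in \cite{BE}. The closest earlier work on the volumes following the minimum is that of Emery and Kellerhals \cite{EK} in dimension $5$.

Going past the minimum is not only a matter of the volume formula. That formula sees the maximal arithmetic groups, while the next orbifold may come from a subgroup of small index, and in $SO(1,n)$ such a subgroup need not be defined by congruences. We shall see that this does happen. Our two main results are Theorems~\ref{thm1} and \ref{thm2}.

The first theorem strengthens the uniqueness of $O^n_{min}$ to a covering property. Put $n=2r$. A compact orientable arithmetic $n$-orbifold covers $O^n_{min}$ as soon as the ratio of their volumes is less than $(4^r+1)/2$ for even $r$, or $(5^r-1)/(4^r-1)$ for odd $r$, and these numbers cannot be increased. The second smallest volume is $17/2$ times the minimum for $n=4$, $124/63$ times the minimum for $n=6$, and twice the minimum for every even $n\ge8$. Uniqueness fails badly at this second step: for large $n$ there are at least $2^{n^2/10^4}$ second smallest orbifolds. The same estimates give the smallest cocompact lattice in the other real forms of type $B_r$ (Section~\ref{forms}).

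The second main result of \cite{B1} states that a compact orientable arithmetic $4$-manifold with $\chi\le24$ either covers $O^4_{min}$ or has $\chi=22$. It is restated in \cite{B2} for $\chi\le16$, the value reached by Conder and Maclachlan \cite{CM} and by Long \cite{Lo}. Both statements turn out to be false: we construct such a manifold with $\chi=8$ which is not even commensurable with $O^4_{min}$. We prove that it has the least volume among the orientable manifolds in its commensurability class, and that over $\Q[\sqrt5]$ only three orbifolds can be covered by an orientable manifold with $\chi\le8$.

Two natural goals are not reached. We do not remove the arithmeticity assumption, which is conjecturally unnecessary for the minimum \cite{B3}, and we do not decide whether a compact orientable arithmetic $4$-manifold can have $\chi<8$.

\section{Arithmetic subgroups}

\subsection{}\label{setup}
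Throughout, $n=2r\ge4$. Let $k\subset\R$ be a totally real field of degree $d$, with discriminant $D_k$ and ring of integers $\cO$. Let $Q$ be an {\it admissible} quadratic form on a $k$-space $V$ of dimension $n+1$: it has exactly one negative square over $\R$, and its other conjugates are positive definite. We write $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $G=SO(Q)$, and we denote by $G(k)^+$ the intersection of $G(k)$ with $G(\R)^o=SO(1,n)^o$.

Since $n$ is even and $G$ is adjoint, every arithmetic subgroup of $SO(1,n)^o$ lies in some $G(k)^+$. It is cocompact if and only if $k\ne\Q$ (see \cite{B1}, \S2). As it preserves a lattice, it is contained in a group
$$\Gamma_K=G(k)^+\cap K,$$
where $K=\prod_vK_v$ is open in $G(\A_f)$ and each $K_v$ is a maximal compact subgroup of $G(k_v)$.

For an $\cO$-lattice $L\subset V$ let $\Gamma(L)$ be its stabilizer in $G(k)^+$. A lattice with $Q(L)\subset\cO$ will be called {\it regular} at $v$ if half of its Gram determinant is a unit at $v$. In this case $G$ splits over $k_v$ and $SO(L_v)$ is hyperspecial.

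\subsection{}\label{parity}
Let $T$ be the set of finite places at which $G$ is not split. By the Hasse--Minkowski theorem $k$ and $T$ determine $G$, and $T$ is subject only to a parity condition (\cite{B1}, \S2.3). We need two cases of it:
$$\#T\equiv r\ ({\rm mod}\ 2)\ \text{ if } d=2,\qquad \#T\equiv d\ ({\rm mod}\ 2)\ \text{ if } r=2.$$

\subsection{}\label{class}
Let $c(K)=\#\,G(k)^+\backslash G(\A_f)/K$. By strong approximation, the set $G(k)\,G(k\otimes\R)^oK$ is a normal subgroup of $G(\A)$ containing the image of the adelic spinor group. Its index is $c(K)$, and the spinor norm $\theta$ identifies the quotient with
$$\A_f^\times/\,k^+(\A_f^\times)^2\,\theta(K),$$
where $k^+$ is the group of totally positive elements (cf.\ \cite{B2}). Each $K_v$ contains the maximal compact subgroup of a maximal split torus, so $\theta(K_v)$ contains the units. Hence $c(K)$ divides the narrow class number $h_k^+$.

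We put $k_0=\Q[\sqrt5]$, $\f=(1+\sqrt5)/2$ and $\varpi=2+\f=\sqrt5\,\f$. The field $k_0$ has $h^+=1$. So over $k_0$ the group $\Gamma_K$ is determined up to conjugacy by the conjugacy classes of the $K_v$. The primes of $k_0$ have norms $4,5,9,11,11,19,19,\dots$

\subsection{}\label{walls}
Totally geodesic hypersurfaces have been a source of non-congruence subgroups since the work of Millson \cite{Mi}. We use intersection numbers with them modulo $2$, for which they need not be embedded or two-sided.

For totally positive $m$, the hyperplanes $u^\perp\subset\Hy^n$ with $u\in L$ and $Q(u)=m$ form a locally finite $\Gamma(L)$-invariant family. Choose $x$ on none of them, and let $\psi_m(\gamma)\in\F_2$ be the parity of the number of those which separate $x$ from $\gamma x$.
\medskip

\begin{lemma}
The map $\psi_m:\Gamma(L)\to\F_2$ is a homomorphism independent of $x$. If $g\in\Gamma(L)$ is an involution and $N=\{u\in L\mid gu=-u\}$, then $\psi_m(g)$ is the parity of the number of pairs $\pm u\in N$ with $Q(u)=m$.
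\end{lemma}
\begin{proof}
The parity $p(x,y)$ of the number of separating hyperplanes is invariant and satisfies $p(x,z)=p(x,y)+p(y,z)$. This gives the first statement. For the second, take $x$ close to a general point of the fixed subspace of $g$. The hyperplanes through that point are those with $u\in N$, and each of them separates $x$ from $gx$ because $(u,gx)=-(u,x)$.
\end{proof}

\section{The volume formula}

\subsection{}
Put $C(r)=\prod_{i=1}^r(2i-1)!/(2\pi)^{2i}$. The formula of Prasad \cite{P}, in the form given by Gross \cite{Gr} (see \cite{GHY} and \cite{B1}, \S3), computes the total Euler characteristic of the $c(K)$ orbifolds attached to $K$. By Section~\ref{class} they correspond to the cosets of a subgroup, so their volumes are equal. Therefore
$$
|\chi(\Gamma_K)|=\frac{4}{c(K)}\,D_k^{r^2+r/2}\,C(r)^d\prod_{i=1}^r\zeta_k(2i)\prod_v\lambda_v.\eqno(1)
$$
Here $\lambda_v=1$ if $K_v$ is hyperspecial. The other conjugacy classes of maximal compact subgroups have reductive quotients $O^\pm_{2i}\times SO_{2(r-i)+1}$ with $1\le i\le r$, where the sign is $-$ exactly when $v\in T$. We call this type $(i,\pm)$. If $q$ is the norm of $v$, then
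$$\lambda(i,\pm)=\frac{q^i\pm1}{2}\prod_{\nu=1}^{r-i}\frac{q^{2(i+\nu)}-1}{q^{2\nu}-1}.$$
These are the values in Table~1 of \cite{B1}, except that the group listed there for type $(1,+)$ has index $2$ in ours. The product is a Gaussian binomial coefficient, so for $i<r$
$$
\lambda(i,\pm)\ge\frac{q^{2r}-1}{2(q\mp1)}>\lambda(r,\pm)=\frac{q^r\pm1}{2}\ge\frac32.\eqno(2)
$$

\subsection{}\label{k0}
Over $k_0$ formula (1) becomes
$$|\chi(\Gamma_K)|=\chi_0\prod_v\lambda_v,\qquad \chi_0=4^{1-r}\prod_{i=1}^r|\zeta_{k_0}(1-2i)|,$$
and $\chi_0=1/7200$ for $r=2$. Let $\Gamma_0$ be the group of $O^n_{min}$. For even $r$ all its $K_v$ are hyperspecial. For odd $r$ the only exception is the place $2$, where the type is $(r,-)$.

If $r$ is odd, then $\Gamma_0=\Gamma(\cO^{n+1})$ for $Q=-\f x_0^2+x_1^2+\dots+x_n^2$ (\cite{B1}, \S4.3, and \cite{B2}). If $r$ is even, then $\Gamma_0$ is conjugate to $\Gamma(L)$ for every admissible lattice $L$ over $k_0$ which is regular at all places. One such lattice is $\cO e\perp I^{r/2}$, where $Q(e)=-\f$ and $I$ is the root lattice of type $H_4$, normalized so that $Q=1$ on the roots. The lattice $I$ is unimodular.

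\subsection{}\label{fields}
\begin{prop}
Let $k\ne\Q,k_0$. Then $|\chi(\Gamma_K)|/\chi_0$ is greater than $17/2$ if $r=2$, and greater than $5^r/2$ if $r\ge3$.
\end{prop}
\begin{proof}
We have $\zeta_{k_0}(2)<1.1617$ and $\zeta_{k_0}(4)<1.0059$. All primes of $k_0$ have norm at least $4$, so $\log\zeta_{k_0}(2i)\le16^{2-i}\log\zeta_{k_0}(4)$ for $i\ge2$. Thus $\prod_i\zeta_{k_0}(2i)<1.17$, and by (1)
$$\frac{|\chi(\Gamma_K)|}{\chi_0}>R_r\prod_v\lambda_v,\qquad R_r=\frac{(D_k/5)^{r^2+r/2}\,C(r)^{d-2}}{1.17\,h_k^+}.$$

The bound $h_k\le100(\pi/12)^dD_k$ of \cite{BP}, \S6, and $h_k^+\le2^{d-1}h_k$ give $R_2>17/2$ whenever $D_k>0.36\cdot8.6^d$. For $d=3,\dots,7$ the least discriminants are $49$, $725$, $14641$, $300125$, $20134393$, and $D_k>10^d$ for $d\ge8$ \cite{Od}. So there remain the fields of degree $2,3,4,5$ with $D_k$ less than $27$, $229$, $1970$, $17000$, respectively. They all have $h_k=1$ \cite{PZ}, and $h_k^+=1$ for $D_k=8$ and $49$. We get:
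$$
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
d&2&2&3&3&4&5\\
\hline
D_k&8&\ge12&49&\ge81&\ge725&\ge14641\\
\hline
R_2>&8.9&34&7.5&23&65&10^4\\
\hline
\end{array}
$$
\begin{center}{\sc Table 1}\end{center}
For $D_k=49$ and $r=2$ the set $T$ is not empty, so $\prod\lambda_v\ge3/2$. This settles the case $r=2$.

For $r\ge2$ we have $(2r+1)!/(2\pi)^{2r+2}>1/513$, and $D_k\ge8\cdot4^{d-2}$. Hence
$$R_{r+1}/R_r\ge(D_k/5)^{5.5}\,513^{2-d}\ge1.6^{5.5}>13,$$
and $R_r>7\cdot13^{r-2}>5^r/2$ for $r\ge3$.
\end{proof}

\section{Orbifolds}

\subsection{}\label{thm1}
\begin{theorem}
Let $n=2r\ge4$, and put
$$\kappa(n)=\frac{4^r+1}{2}\ \text{ if $r$ is even},\qquad \kappa(n)=\frac{5^r-1}{4^r-1}\ \text{ if $r$ is odd}.$$
Consider the compact orientable arithmetic hyperbolic $n$-orbifolds up to isometry.
\begin{itemize}
\item[1)] Each of them with volume less than $\kappa(n)\,\vol(O^n_{min})$ covers $O^n_{min}$. Exactly one has volume $\kappa(n)\,\vol(O^n_{min})$, and it does not cover $O^n_{min}$.
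\item[2)] The ratio of the second smallest volume to the smallest is $17/2$ for $n=4$, $124/63$ for $n=6$, and $2$ for all $n\ge8$.
\item[3)] The second smallest orbifold is unique for $n=4$ and $6$. For all sufficiently large $n$ there are at least $2^{n^2/10^4}$ of them.
\end{itemize}
\end{theorem}

\begin{proof} {\bf 1.}
We find the two least values of $\prod\lambda_v$ over $k_0$, using (2) and the parity condition. A product with two or more nontrivial factors is at least $(4^r-1)^2/4$, which exceeds $5^r/2$.

If $r$ is even, the least value is $1$. A single nontrivial factor requires $T=\emptyset$, so the next value is $(4^r+1)/2$, attained only by type $(r,+)$ at $2$.

If $r$ is odd, then $T\ne\emptyset$. Type $(r,-)$ gives $(4^r-1)/2$ at $2$, $(5^r-1)/2$ at $\sqrt5$, and more elsewhere. The other types give at least $(16^r-1)/10$, which is larger than both values.

In each case the first value belongs to $\Gamma_0$, and the second to a single group $\Gamma_1$ (Section~\ref{class}) whose covolume is $\kappa(n)$ times larger. By Proposition~\ref{fields} every $\Gamma_K$ over another field $k\ne\Q$ has larger covolume than $\Gamma_1$. The number $\kappa(n)$ is not an integer; for odd $r$ this is because $3$ divides $4^r-1$ and not $5^r-1$. Since every arithmetic group lies in some $\Gamma_K$, statement 1) follows.

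We have $\kappa(4)=17/2$, $\kappa(6)=124/63<2$ and $\kappa(n)>2$ for $n\ge8$. So the case $n=6$ is finished, and the other cases depend on the subgroups of small index in $\Gamma_0$.
\medskip

\noindent{\bf 2.}
Let $n=4$. We show that every action of $\Gamma_0$ on at most $8$ points is trivial. The group $\Gamma_0$ is the rotation subgroup of the Coxeter group $[5,3,3,3]=\langle s_1,\dots,s_5\rangle$ (\cite{B1}, \S5.6). It is generated by the rotation subgroups $A$ of $\langle s_1,s_2,s_3\rangle$ and $B$ of $\langle s_2,\dots,s_5\rangle$. Both are isomorphic to the simple group of order $60$ and contain $b=s_2s_3$. So in a nontrivial action both are faithful.

Then $a=s_1s_2$ is a $5$-cycle. The element $c=s_4s_5$ commutes with $a$, so it is a $3$-cycle disjoint from $a$, and its conjugate $b$ is a $3$-cycle too. A nontrivial orbit of $A$ or $B$ has $5$ or $6$ points, and in the second case an element of order $3$ moves all of them. Hence $A$ and $B$ move exactly $5$ points each. The first fact makes $b$ disjoint from $c$, and the second makes this impossible.
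\medskip

\noindent{\bf 3.}
Let $n\ge8$. We construct a subgroup of index $2$ in $\Gamma_0$.

{\it The case of odd $r$.} In the lattice of Section~\ref{k0}, let $g$ change the sign of $x_1$ and interchange $x_2$ and $x_3$. Its lattice $N$ has the form $x^2+2y^2$, which takes the value $1$ on one pair of vectors. So $\psi_1(g)=1$.

{\it The case of even $r\ge6$.} On $k_0^{12}$, with basis $e_i$, take $Q=\frac12\sum x_i^2$ and
$$U=\{x\in\cO^{12}\mid \textstyle\sum x_i\in2\cO\}+\cO\cdot\frac12(\sqrt5,1,\dots,1).$$
This lattice is integral and unimodular (it is one of those classified in \cite{CH}). A vector of $U$ outside $\cO^{12}$ has twelve nonzero coordinates in $\frac12\cO$, so ${\rm Tr}\,Q\ge3$ on it. It follows that the vectors with $Q=1$ are just $\pm e_i\pm e_j$. Put
$$w_0=\tfrac12(\sqrt5,-3,1,\dots,1)\in U,\qquad N=\{x\in U\mid(x,w_0)\in2\cO\}.$$
Since $\sqrt5\not\equiv\pm1\ ({\rm mod}\ 4)$, no vector $e_1\pm e_j$ lies in $N$. For $2\le i<j$ exactly one of $e_i\pm e_j$ does. So $N$ has $55$ pairs of vectors with $Q=1$.

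The vector $w=\f^2w_0+2\f^{-2}(e_3+e_4)$ lies in $N$ and satisfies $(w,N)\subset2\cO$ and $Q(w)\equiv3\f^4+2\equiv\f\ ({\rm mod}\ 4)$. Adjoin an orthogonal vector $e$ with $Q(e)=-\f$, and form the neighbour
$$L'=N+\cO e+\cO\cdot\tfrac12(w+e)$$
of $\cO e\perp U$. It is integral and has the same determinant, so $L=L'\perp I^{(n-12)/4}$ is regular everywhere. Let $g$ be $-1$ on the span of $U$ and $1$ on its orthogonal complement. Then $g\in\Gamma(L)$, and $L$ meets the span of $U$ in $N$. By Lemma~\ref{walls}, $\psi_1(g)=1$.

{\it The case $n=8$.} Let $L=\cO e\perp I\perp I$, and let $W$ be generated by the reflections in the vectors with $Q=1$. We run Vinberg's algorithm \cite{V} from the point $e$. It starts with simple roots $a_1,\dots,a_4$ and $a_1',\dots,a_4'$ of the two copies of $H_4$. Let $\omega,\omega'$ be the fundamental weights dual to the end nodes $a_4,a_4'$ away from the label $5$, so that $Q(\omega)=\f^2$. The $e$-coordinate $x_0$ of a root makes $1+\f x_0^2$ totally positive, and the two least positive such $x_0$ are $1$ and $\f$. The algorithm produces
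$$b=e-\omega,\qquad b'=e-\omega',\qquad c=\f e-\omega-\omega'.$$
The diagram is the chain $a_1,\dots,a_4,c,a_4',\dots,a_1'$ with label $5$ at both ends, with $b$ attached to $a_4$, $b'$ attached to $a_4'$, and a dotted edge $bb'$. This is Bugaenko's compact polytope \cite{Bu}, so the algorithm stops. The only nontrivial symmetry of the diagram is realized by the exchange of the two copies of $I$, which lies in $\Gamma(L)$. Hence $\Gamma(L)\cap W$ has index $2$ in $\Gamma(L)$.

This proves 2), together with the uniqueness for $n=4$ and $6$.
\medskip

\noindent{\bf 4.}
It remains to show that many of the $\psi_m$ are independent. We use the classical passage from self-dual codes over $\F_5$ to lattices and theta series over $k_0$, which goes back to Hirzebruch (see \cite{Eb}), and a counting argument as in \cite{MST}.

Let $s=2\lfloor n/4\rfloor$. The lattice $L$ of Section~\ref{k0} contains a primitive sublattice $\cO^s$ on which $Q=\sum x_i^2$: take coordinate vectors if $r$ is odd, and two orthogonal simple roots from each copy of $I$ if $r$ is even. The product $g$ of the $s$ corresponding reflections lies in $\Gamma(L)$.

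Let $C\subset\F_5^s=(\cO/\varpi)^s$ be a self-dual code and $\Lambda_C\subset\cO^s$ its preimage. Let $J$ be the direct sum of $s/2$ blocks $\left(\begin{smallmatrix}1&\f\\-\f&1\end{smallmatrix}\right)$; it multiplies $Q$ by $\varpi$. The lattice $N_C=J^{-1}\Lambda_C$ agrees with $\cO^s$ away from $\sqrt5$ and is unimodular at $\sqrt5$. At that place $\cO^s$ is an orthogonal summand of $L$. Replacing it by $N_C$ gives a $g$-invariant lattice in the genus of $L$, and by Section~\ref{class} this lattice is $G(k_0)^+$-equivalent to $L$. So $\Gamma(L)$ contains an involution $g_C$ whose $(-1)$-lattice is isometric to $N_C$.

For $j\in\F_5$ let $\vartheta_j=\sum z^{x^2/\varpi}$, the formal sum over $x\in\cO$ with $x\equiv j\ ({\rm mod}\ \varpi)$. Then $\vartheta_{-j}=\vartheta_j$, $\vartheta_0\equiv1\ ({\rm mod}\ 2)$ and $\vartheta_0^s\equiv1\ ({\rm mod}\ 4)$. The theta series of $N_C$ is $\sum_{c\in C}\prod_i\vartheta_{c_i}$. So Lemma~\ref{walls} gives, over $\F_2$,
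$$\sum_m\psi_m(g_C)z^m=P_C(\vartheta_1,\vartheta_2),\qquad P_C(X,Y)=\sum_{c\in(C\setminus0)/\pm1}X^{a(c)}Y^{b(c)},$$
where $a(c)$ and $b(c)$ count the entries $\pm1$ and $\pm2$ of $c$.

Give $z^{(i+j\f)/\varpi}$ the degree $i$. For $x=i+j\f$ the term $z^{x^2/\varpi}$ has degree $i^2+j^2$. Since $\f\equiv-2\ ({\rm mod}\ \varpi)$, the series $\vartheta_1$ and $\vartheta_2$ have the unique lowest terms $z^{1/\varpi}$ and $z^{\f^2/\varpi}$. These exponents are linearly independent over $\Q$, so $\vartheta_1$ and $\vartheta_2$ are algebraically independent over $\F_2$. Thus $h=\dim{\rm Hom}(\Gamma_0,\F_2)$ is at least the dimension of the span of the polynomials $P_C$.

Put $t=\lfloor s/10\rfloor$. Let $0\le a<b$, $a+b\le t$ and $a\equiv b\ ({\rm mod}\ 5)$. A word $w$ with $a$ entries $1$, $b$ entries $2$ and the other entries $0$ is isotropic. The space $w^\perp/\langle w\rangle$ is split, as $s$ is even and $-1$ is a square in $\F_5$. Choose $C$ uniformly among the self-dual codes containing $w$. By Witt's theorem a given word outside $\langle w\rangle$ lies in $C$ with probability at most $1/(5^{s/2-2}+1)$. The number of words with at most $t$ nonzero entries does not exceed $\binom st5^t\le(50\,{\rm e})^{s/10}<2^s$. So for large $s$ there is a code in which the only such words are the multiples of $w$. For this code
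$$P_C=X^aY^b+X^bY^a+(\text{terms of degree}>t).$$
These polynomials are linearly independent, and their number is $(1+o(1))\,t^2/20$. Hence $h\ge(1+o(1))\,n^2/8000$.

By minimality, $\Gamma_0$ is the normalizer in $SO(1,n)^o$ of itself and of each of its subgroups of index $2$. So an isometry conjugating one such subgroup to another lies in a group containing $\Gamma_0$ with index at most $2$. Therefore there are at least $(2^h-1)/2$ non-isometric double covers of $O^n_{min}$, which proves 3).
\end{proof}

\subsection{}
For even $r$, none of these double covers is a congruence cover. Indeed, the spinor norm of an element of $\Gamma_0$ is represented by a totally positive unit, which is a square. So $\Gamma_0$ is the image of ${\rm Spin}(L)$. By strong approximation its congruence quotients are quotients of $\prod_v{\rm Spin}(L_v)$, and they are perfect because every residue field has at least $4$ elements.

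By the theorem, all volumes below $\kappa(n)\,\vol(O^n_{min})$ are integer multiples of the minimum. For large $n$, part 4 of the proof shows that all powers of $2$ in this range occur. We do not know whether any other multiple does.

\subsection{}\label{forms}
The estimates also apply to the remaining non-compact real forms of type $B_r$, with no assumption of arithmeticity:
\begin{quote}
For $1\le j<r$ the group $SO(2j,2r+1-2j)^o$ has a unique cocompact lattice of least covolume, up to conjugation in $SO(2j,2r+1-2j)$. It is the group $\Gamma_K$ over $k_0$ with all $K_v$ hyperspecial, except for type $(r,-)$ at $2$ when $j$ is odd.
\end{quote}
To see this, recall that all lattices in this group are arithmetic \cite{Ma}. Sections~\ref{setup} and \ref{class} carry over, and (1) holds up to a factor depending only on the signature. The computation in \cite{B1}, \S2.3, now gives $\#T\equiv j\ ({\rm mod}\ 2)$ over $k_0$. So the least value of $\prod\lambda_v$ over $k_0$ is $1$ or $(4^r-1)/2$, and it is attained only as stated. The other fields are excluded because $R_r>(4^r-1)/2$ by the proof of Proposition~\ref{fields}.

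\section{$4$-Manifolds}

\subsection{}
Now let $n=4$ and $k=k_0$. For a set $T$ with an even number of elements, let $\Gamma_T$ be the group $\Gamma_K$ with $K_v$ of type $(2,-)$ for $v\in T$ and hyperspecial elsewhere. Let $O_T=\Gamma_T\backslash\Hy^4$. Then $O_\emptyset=O^4_{min}$ and
$$\chi(O_T)=\frac1{7200}\prod_{v\in T}\frac{q_v^2-1}{2}.$$
In \cite{B1}, \S5.4, maximal groups are discarded when the numerator of their Euler characteristic is too large. This test cannot discard all the $\Gamma_T$ with $T\neq\emptyset$. For example, $\chi(O_{\{2,\sqrt5\}})=1/80$ and $\chi(O_{\{3,\sqrt5\}})=1/15$. We first narrow down the list by means of torsion, and then show that the second of these orbifolds does have a small manifold cover.

\subsection{}\label{list}
\begin{lemma}
A compact orientable arithmetic hyperbolic $4$-manifold $M$ defined over $k_0$ with $\chi(M)\le8$ covers $O_T$, where either $T=\emptyset$, or $T=\{2,\sqrt5\}$ and $\chi(M)=6$, or $T=\{3,\sqrt5\}$ and $\chi(M)=8$.
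\end{lemma}
\begin{proof}
The number $\chi(M)$ is even, because $M$ has signature zero. If $\pi_1M\subset\Gamma_K$, it is also an integer multiple of $\prod\lambda_v/7200$. Every norm $q$ is congruent to $0$ or $\pm1$ modulo $5$, so $q^2+1$ is not divisible by $3$, $4$ or $5$, and it has a prime factor greater than $5$. Every nontrivial factor other than $\lambda(2,-)$ is a multiple of $(q^2+1)/2$. Hence $\Gamma_K=\Gamma_T$.

Scale $Q$ by a totally positive number so that its discriminant has odd valuation exactly on $T$. Then $\Gamma_T$ is conjugate to $\Gamma(L)$ for every maximal integral lattice $L$ \cite{GHY}, and each $L_v$ contains a unimodular lattice of rank $4$. So $V_v$ contains the sum of a hyperbolic plane and $\langle-1\rangle$, which is isometric to $\langle1,1,1\rangle$ at every finite place of $k_0$. By the Hasse--Minkowski theorem $V$ contains $\langle1,1,1\rangle$, and with it the root lattice of type $H_3$. Choose $L$ containing this lattice. The reflections of $H_3$ preserve $L$, so $\Gamma_T$ has a subgroup of order $60$.

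Thus $\chi(M)$ is an integer multiple of $60\chi(O_T)$. For $T\ne\emptyset$ this number is at most $8$ only when $T$ consists of two primes with the following norms:
$$
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{norms}&4,\,5&4,\,9&4,\,11&5,\,9&5,\,11\\
\hline
60\chi(O_T)&3/4&5/2&15/4&4&6\\
\hline
\end{array}
$$
\begin{center}{\sc Table 2}\end{center}
The first column forces $\chi(M)=6$, and the next two are impossible.

The last two columns give three sets $T$. They belong to the forms $\langle1,1,1,a,b\rangle$ with $(a,b)$ equal to
$$(3\varpi,\,-\f),\qquad(\varpi,\,-\f(3+\f)),\qquad(\varpi(4-\f),\,-\f).$$
Indeed, at each of the two primes dividing $ab$, the one of $a,b$ which is a unit is a non-square; the place $2$ is then split by parity. Choose a maximal lattice containing the root lattice of $H_3$ and the last two basis vectors. At the odd places it is their orthogonal sum, and $a$ is a unit at $2$. So it is also preserved by the reflection in the fourth basis vector. Hence $\Gamma_T$ has a subgroup of order $120$, and $\chi(M)$ is a multiple of $8$ in the fourth column and of $12$ in the fifth.
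\end{proof}

\subsection{}\label{cox}
For the construction we use the matrices
$$A(t)=\begin{pmatrix}2&-t&0&-1&-1\\-t&2&-1&0&0\\0&-1&2&-t&-1\\-1&0&-t&2&0\\-1&0&-1&0&2\end{pmatrix},\qquad\det A(t)=2(3-t)(1+t)\bigl(2-(1+t)^2\bigr).$$
Let $L=\bigoplus\cO\alpha_i$ have Gram matrix $A(\f)$. Splitting it under the symmetry $\sigma=(13)(24)$ shows that it is admissible. Its determinant is $-6\sqrt5\,\f^2$, so it is regular away from $3$ and $\sqrt5$. The principal minor on $\{1,2,4,5\}$ is $4(2-t^2)$. For $t=\f$ this is $-4/\f$, a non-square unit at both of these primes. So $T=\{3,\sqrt5\}$.

The reflections $s_i$ in the $\alpha_i$ generate a Coxeter group $W$. Its diagram is a square $1,2,3,4$ with labels $5,3,5,3$, together with the node $5$ joined to $1$ and $3$. The ten subdiagrams with three nodes are spherical: six have type $H_3$, three have type $A_3$ and one has type $A_1^3$. The five subdiagrams with four nodes are those of compact hyperbolic tetrahedra, and each contains $H_3$. Summing $(-1)^{\#J}/\#W_J$ over the finite subgroups $W_J=\langle s_j\mid j\in J\rangle$ gives
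$$\chi(W)=1-\frac52+\Bigl(\frac2{10}+\frac46+\frac44\Bigr)-\Bigl(\frac6{120}+\frac3{24}+\frac18\Bigr)=\frac1{15}.$$

All five vertices of the simplex bounded by the mirrors lie beyond infinity. Let $F_i$ be the hyperplane orthogonal to the mirrors of the $s_j$ with $j\ne i$. Cutting along the $F_i$, which are pairwise disjoint, leaves a compact polytope $P$. Truncated simplices of this kind were studied by Schlettwein \cite{Sc}; for the general theory see \cite{V}. The union $X=WP$ is convex and is bounded by the $W$-translates of the $F_i$. The stabilizer of $F_i$ is $W_i=\langle s_j\mid j\ne i\rangle$.

We also need three involutions of $L$. For $i=3,4,5$ let $\tau_i$ permute the $\alpha_j$ with $j\ne i$ by the identity, by $(12)(35)$ and by $(14)(23)$, respectively, and put
\begin{align*}
\tau_3\alpha_3&=-\alpha_3+2\f^4\alpha_1+(\f^5-1)\alpha_2+(\f^4-\f)\alpha_4+(\f^4-1)\alpha_5,\\
\tau_4\alpha_4&=-\alpha_4+\f^3(\alpha_1+\alpha_2)+\f^2(\alpha_3+\alpha_5),\\
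\tau_5\alpha_5&=-\alpha_5+\f(\alpha_1+\alpha_2+\alpha_3+\alpha_4).
\end{align*}
A direct check gives $(\tau_i\alpha_i,\tau_i\alpha_j)=(\alpha_i,\alpha_j)$ for $j\ne i$. So $\tau_i$ is the isometry which acts on $F_i$ by a symmetry of the tetrahedron $P\cap F_i$ and exchanges the two sides of $F_i$. It normalizes $W_i$ and has determinant $-1$.

\subsection{}\label{eleven}
Torsion-free subgroups of Coxeter groups are usually obtained by reducing the Gram matrix modulo a prime, as in \cite{EM}. We first change the sign of $t$, that is, we reduce $A(-\f)$ modulo $3+\f$. This gives $A(3)$ over $\F_{11}$.

The radical of $A(3)$ is spanned by $\alpha_1+\alpha_2-\alpha_3-\alpha_4$. The quotient $E$ has dimension $4$ and square determinant $4(2-9)=4^2$, so it is isometric to $(M_2(\F_{11}),\det)$. A subdiagram $J$ with at most three nodes has no cycles. So after changing the signs of some basis vectors, its block in $A(3)$ is the reduction of its block in $A(\f)$, and this block is nondegenerate. It follows that the reflections in the $\alpha_i$ define a homomorphism $\rho:W\to O(E)$. It is injective on each finite $W_J$, since $\#W_J$ is prime to $11$, and $\rho(W_J)$ fixes an anisotropic vector.

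Let $\Omega$ be the group of maps $x\mapsto axb^{-1}$ with $a,b\in SL_2(\F_{11})$. It contains every product of two reflections in vectors on which $Q$ is a nonzero square. Let $S\subset\Omega$ be the subgroup of index $60$ in which $\pm a$ is upper unitriangular. We use two properties of $S$.
\begin{itemize}
\item[(a)] A nontrivial element of order prime to $11$ which fixes an anisotropic vector lies in no conjugate of $S$. Otherwise $a=\pm1$, and $b=a$ because $b$ is conjugate to $a$.
\item[(b)] Every $SO(E)$-conjugate of $S$ is an $\Omega$-conjugate. Indeed, $SO(E)$ normalizes each factor $SL_2(\F_{11})$, and Sylow's theorem applies.
\end{itemize}

A superscript $+$ will denote the orientation-preserving subgroup. Every finite subgroup of $W$ is conjugate into some finite $W_J$, so by (a) the group $\Pi=W^+\cap\rho^{-1}(S)$ is torsion-free. If $J$ has type $H_3$, then $W_J^+$ acts freely, and hence transitively, on $\Omega/S$. So $[W:\Pi]=120$ and $W=\Pi W_i$ for every $i$. Therefore $Y=\Pi\backslash X$ is a compact manifold with $\chi(Y)=8$. Its totally geodesic boundary has five components $B_i=\Pi_i\backslash F_i$, where $\Pi_i=\Pi\cap W_i$.

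\subsection{}\label{glue}
We close up $Y$ using elements of $\Gamma(L)$.

First let $i=3$ or $4$, and put $i'=\sigma(i)$ and $h_i=\sigma s_1\tau_i$. This element lies in $\Gamma(L)$ and conjugates $W_i$ onto $W_{i'}$. It takes the side of $F_i$ containing $X$ to the side of $F_{i'}$ not containing $X$.

The permutation $\sigma$ is even and acts by $-1$ on the radical of $A(3)$. So it induces an isometry $\bar\sigma$ of $E$ with determinant $-1$. Let $\bar\tau_3=1$, and let $\bar\tau_4$ permute the basis $\alpha_1,\alpha_2,\alpha_3,\alpha_5$ of $E$ by $(12)(35)$. Then $\bar h_i=\bar\sigma\rho(s_1)\bar\tau_i$ lies in $SO(E)$, and
$$\rho(h_iwh_i^{-1})=\bar h_i\,\rho(w)\,\bar h_i^{-1}\qquad(w\in W_i).$$
By (b) and the transitivity of $W_{i'}^+$ on $\Omega/S$, some $\gamma_i\in W_{i'}^+h_i$ conjugates $\Pi_i$ onto $\Pi_{i'}$. We glue $B_3$ to $B_1$ by $\gamma_3$, and $B_4$ to $B_2$ by $\gamma_4$.

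It remains to find a free involution of $B_5$. In $E$ the vector $\beta=\alpha_1-\alpha_4=\alpha_3-\alpha_2$ has $Q(\beta)=3=5^2$. The reflection in $\beta$ interchanges $\alpha_1$ with $\alpha_4$ and $\alpha_2$ with $\alpha_3$. Sending $\tau_5$ to this reflection extends $\rho$ from $W_5$ to $\widetilde W=W_5\rtimes\langle\tau_5\rangle$, and $\rho(\widetilde W^+)\subset\Omega$. The group $\widetilde\Pi=\widetilde W^+\cap\rho^{-1}(S)$ contains $\Pi_5$ with index $2$.

We claim that $\widetilde\Pi$ is torsion-free. Otherwise it contains an involution $g\notin W_5$. The group $\rho(\widetilde W)$ fixes the anisotropic vector orthogonal to $\alpha_1,\alpha_2,\alpha_3$, so $\rho(g)=1$ by (a). After conjugation by $W_5$, the element $g=\tau_5w$ fixes a point $x$ of the tetrahedron $P\cap F_5$. Then $wx=\tau_5x$ also lies in this tetrahedron, so $wx=x=\tau_5x$. The set of faces through $x$ is thus invariant under $(14)(23)$. As $\det w=-1$, it follows that $w$ is a reflection of $\langle s_1,s_4\rangle$ or of $\langle s_2,s_3\rangle$. But none of the roots $\alpha_1$, $\alpha_4$, $\alpha_1+\alpha_4$, $\alpha_2$, $\alpha_3$, $\alpha_2+\alpha_3$ is proportional to $\beta$ in $E$. So $\rho(g)\ne1$, a contradiction.

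Hence any $\gamma_5\in\widetilde\Pi\setminus\Pi_5$ induces a free involution of $B_5$, and it exchanges the sides of $F_5$. Gluing $B_5$ to itself by this involution, we obtain a closed hyperbolic $4$-manifold with $\chi=8$. Its group is generated by $\Pi$, $\gamma_3$, $\gamma_4$ and $\gamma_5$, so it lies in $\Gamma(L)$. The manifold is therefore orientable and arithmetic. The set $T$ is an invariant of the commensurability class, and with Lemma~\ref{list} we have proved the following.

\subsection{}\label{thm2}
\begin{theorem}
Let $M$ be a compact orientable arithmetic hyperbolic $4$-manifold defined over $\Q[\sqrt5]$ with $\chi(M)\le8$. Then one of the following holds:
\begin{itemize}
\item[1)] $M$ covers $O^4_{min}$ with degree $7200\chi(M)$;
\item[2)] $\chi(M)=6$ and $M$ covers $O_{\{2,\sqrt5\}}$ with degree $480$;
\item[3)] $\chi(M)=8$ and $M$ covers $O_{\{3,\sqrt5\}}$ with degree $120$.
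\end{itemize}
Case 3) occurs. A manifold of this kind is not commensurable with $O^4_{min}$, and it has the least volume among the orientable manifolds commensurable with it.
\end{theorem}

\subsection{}
Case 3) contradicts Theorem~5.5 of \cite{B1} and Theorem~$5.5'$ of \cite{B2}. The fields other than $\Q[\sqrt5]$ are treated in \cite{B1} by a computer calculation of numerators of zeta values. We have not repeated that calculation, and this is why the field appears as a hypothesis above.

Case 2) asks for a torsion-free subgroup of index only $480$, which should be within reach of a computer search. In case 1) the index is at least $14400$, and the existence of a manifold with $\chi=2$, $4$ or $6$ remains open.

\end{document}
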